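\documentclass[runningheads]{llncs}
\usepackage[fleqn]{amsmath}
\usepackage{amssymb}

\newcommand{\A}{\mathbb{A}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ql}{\overline{\mathbb{Q}}_\ell}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Fr}{\operatorname{Fr}}
\newcommand{\Sw}{\operatorname{Sw}}

\begin{document}

\mainmatter

\title{The Walsh Spectra of APN Functions of Bounded Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\maketitle

\begin{abstract}
\noindent We prove that APN functions of bounded degree in any fixed number of variables over a large field have only two kinds of Walsh spectrum. Asymptotically, the coefficients either are multiples of $2^{\lceil n/2\rceil}$ or follow the semicircle law. For one variable over $GF(2^n)$ and degree up to $c\,2^{3n/13}$, we deduce that APN polynomials are almost bent when $n$ is odd, and that every other APN rational function is equivalent to the inverse function.
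\end{abstract}

\section{Introduction}

Let $K=GF(q)$ with $q=2^m$, let $d$ be a positive integer and put $n=md$. A function $F:K^d\longrightarrow K^d$ is \emph{almost perfect nonlinear} (APN) if
$$F(x+u)+F(x)=v$$
never has more than two solutions $x$ when $u\neq0$. In other words, no four distinct points of the graph of $F$ sum to zero. If $\psi$ is the canonical additive character of $K$, the \emph{Walsh coefficients} of $F$ are
$$W(a,b)=\sum_{x\in K^d}\psi(a\cdot F(x)+b\cdot x),\qquad a,b\in K^d .$$
For odd $n$, we call $F$ \emph{almost bent} (AB) if $W(a,b)\in\{0,\pm2^{(n+1)/2}\}$ whenever $a\ne0$. Functions that differ by affine permutations of the input and output and the addition of an affine map are \emph{extended affine} (EA) equivalent.

Nyberg \cite{N} singled out APN functions for their resistance to differential attacks, while the Walsh coefficients govern linear attacks. It is a long-standing problem to say what the first property implies about the second. Every AB function is APN \cite{CV}. For odd $n$ the converse holds if all Walsh coefficients are divisible by $2^{(n+1)/2}$ \cite{CCD}, for instance if $F$ is quadratic \cite{CCZ}, but it fails in general. For bounds valid for arbitrary APN functions see \cite{BK}.

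Apart from six families of monomials, the known infinite families are, up to equivalence, quadratic, and most are given by a short formula in two or three variables over a large subfield. For example, for fixed $s$ the quadrinomials on $GF(2^{3k})$ of Bracken, Byrne, Markin and McGuire \cite{BBMM} are maps of degree $2^s+1$ in three variables over $GF(2^k)$. The recent functions of \cite{GK,Cal} are of the same sort. Walsh spectra have been computed one family at a time, as in \cite{BBMM2,Cal}, and only two patterns have appeared. For the quadratic families and the Kasami, Welch and Niho functions, the coefficients are multiples of $2^{\lceil n/2\rceil}$. For the inverse function they are essentially Kloosterman sums \cite{LW}, which follow the semicircle law \cite{GKM}. K\"olsch \cite{Ko} has recently settled the last monomial case, that of the Dobbertin function, and found Kloosterman sums again.

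A related problem is to classify the \emph{exceptional} APN functions, those for which one formula in one variable is APN over infinitely many fields. Hernando and McGuire \cite{HM} showed that the only such monomials are the Gold and Kasami functions. Aubry, McGuire and Rodier \cite{AMR} conjectured the same for polynomials, up to equivalence; see \cite{AJD} for recent progress. Among functions with poles the inverse is the only known example. Leander and Rodier \cite{LR} excluded $x^{-1}+g(x)$ for every non-affine polynomial $g$, and further families of rational functions are excluded in \cite{BFG}.

In this paper we show that the two patterns are the only ones open to a construction of bounded degree, in any number of variables (see Theorem \ref{thmain}). In one variable we determine exactly when each occurs (see Theorem \ref{thone}). This classifies the exceptional APN rational functions that are not polynomials, and shows that for polynomials of small degree in odd dimension, APN and AB are the same property.

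Our method is to study a monodromy group through its fourth moment. This idea is due to Larsen and Katz \cite{KL}. It was linked to Sidon sets in \cite{FFK} and to the surface $x^e+y^e+z^e+(x+y+z)^e=0$ in \cite{RL}. Those arguments apply when the moment of the whole geometric group is minimal. For APN functions that moment is unbounded, as the Gold functions show, and one controls only an average over the Frobenius coset. Our main observation is that the even moments on each connected component of this coset are integers, which leaves very little room. The slope and Euler characteristic arguments of Section 3 are modelled on those of Katz \cite{ESDE} and \v{S}uch \cite{Su}.

We do not settle the conjecture of \cite{AMR}. Nor do we decide which multiples of $2^{n/2}$ can occur for even $n$, or whether a polynomial map in several variables can follow the semicircle law.

The next section contains the general theorem. Section 3 treats the case $d=1$.

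\section{Two kinds of Walsh spectrum}

We say that $F$ has \emph{degree at most $D$} if there are polynomials $P_1,\dots,P_d$ and $H\neq0$ over $K$, each of degree at most $D$, with
$$F(x)=\big(P_1(x)/H(x),\dots,P_d(x)/H(x)\big)\quad\mbox{whenever }H(x)\neq0 .$$
The values of $F$ at the zeros of $H$ are arbitrary. If $H=1$ we call $F$ a \emph{polynomial map}. The Dobbertin function on $GF(q^5)$ is $x\mapsto N(x)/x^2$, where $N$ is the norm to $K$, so it is included, with $d=5$ and $D=8$. In this section implied constants depend only on $d$, $D$ and, where it appears, the exponent $j$.

\begin{theorem}\label{thmain}
Let $F$ be an APN function on $K^d$ of degree at most $D$, with $q$ sufficiently large in terms of $d$ and $D$. Then there is a real function $t$ on $K^d\times K^d$ such that
\begin{equation}\label{eqapprox}
q^{-2d}\sum_{a,b}\big(2^{-n/2}W(a,b)-t(a,b)\big)^2=O(q^{-1/2})
\end{equation}
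and one of the following holds.
\begin{itemize}
\item[\rm(I)] The values of $t$ are integers if $n$ is even, and lie in $\{0,\pm\sqrt2\}$ if $n$ is odd.
\item[\rm(II)] We have $|t|\le2$, and for every $j\geq1$
$$q^{-2d}\sum_{a,b}t(a,b)^j=\frac1{2\pi}\int_{-2}^{2}x^j\sqrt{4-x^2}\,dx+O(q^{-1/2}).$$
\end{itemize}
If $F$ is a polynomial map, then $W=2^{n/2}t$ at all but $O(q^{2d-1})$ pairs $(a,b)$. For a polynomial map, case {\rm(I)} may moreover be strengthened: every Walsh coefficient is divisible by $2^{\lceil n/2\rceil}$, and $F$ is AB if $n$ is odd.
\end{theorem}

In particular, for odd $n$ all but a vanishing proportion of the Walsh coefficients are at most $(2+o(1))2^{n/2}$ in absolute value.

\medskip
\noindent Proof:

Fix an odd prime $\ell$ and an identification of $\Ql$ with $\mathbb{C}$. We write $K_r=GF(q^r)$, and $\cL(h)$ for the Artin--Schreier sheaf of a function $h$.

\medskip
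\noindent\emph{Step 1. The Walsh coefficients as traces.}
Let $Y\subseteq\A^d$ be the open set $H\ne0$, and let $W^\circ(a,b)$ be the part of the sum $W(a,b)$ with $x\in Y(K)$. The map $\iota:Y\to\A^{2d}$, $x\mapsto(F(x),x)$, is an affine immersion. So $\iota_!\Ql[d]$ is perverse of weights at most $d$, and its quotient of weight $d$ is an intersection complex, which is geometrically irreducible \cite[4.1.3, 5.3]{BBD}. The Fourier transform on $\A^{2d}$ is exact on perverse sheaves, preserves geometric irreducibility and purity, and raises weights by $2d$ \cite{La}.

Let $U\subseteq\A^{2d}\setminus\{0\}$ be a dense open set on which the cohomology sheaves of the transform of $\iota_!\Ql[d]$ are lisse. We obtain a lisse sheaf $\cW$ on $U$ with stalks $H^d_c(Y_{\overline K},\cL(a\cdot F+b\cdot x))$ and trace function $(-1)^dW^\circ$. It has a quotient $\cF$, pure of weight $d$, that is zero or geometrically irreducible, and the kernel has weights at most $d-1$. The Frobenius eigenvalues on a stalk of $\cW$ are algebraic integers whose power sums are rational. Those of weight $d$ form a Galois stable multiset, so $\cF$ has traces in $\Z$.

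These objects can be chosen uniformly. The tuples $(P_1,\dots,P_d,H)$ form a scheme $B$ of finite type over $GF(2)$, and the transforms are the fibres of one constructible complex on $B\times\A^{2d}$. Stratify so that this complex has lisse cohomology on each stratum and $B\times\{0\}$ is a union of strata. Let $U$ be the dense stratum of the fibre belonging to $F$. By the constructibility of higher direct images, the rank of $\cW$ and the Betti numbers of $\cW^{\otimes j}$ are $O(1)$. Also $U$ misses only $O(q^{2d-1})$ rational points.

We use Deligne's theorem \cite{De} in the following form. If $\cE$ is lisse on $U$ of weights at most $0$, and $\cE_0$ is its space of geometric coinvariants, then
\begin{equation}\label{eqdel}
\Big|\,q^{-2dr}\sum_{u\in U(K_r)}\tr(\Fr_u\mid\cE)-\tr(\Fr^r\mid\cE_0)\Big|\le\beta q^{-r/2},
\end{equation}
where $\beta$ is the sum of the compactly supported Betti numbers of $\cE$.

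\medskip
\noindent\emph{Step 2. The APN condition.}
Put $N=|Y(K)|=q^d+O(q^{d-1})$. As $F$ is APN, exactly $3N^2-2N$ ordered quadruples from $\iota(Y(K))$ sum to zero. By orthogonality of characters,
\begin{equation}\label{eqfour}
\sum_{(a,b)\neq0}W^\circ(a,b)^4=q^{2d}(3N^2-2N)-N^4=2q^{4d}+O(q^{4d-1}).
\end{equation}
The Cauchy--Schwarz inequality then gives
\begin{equation}\label{eqbad}
\sum_{(a,b)\notin U(K)}W^\circ(a,b)^2=O(q^{3d-1/2}).
\end{equation}
The sum of $W^\circ(a,b)^2$ over all pairs is $q^{2d}N$. If $\cF$ were zero, $U(K)$ would contribute only $O(q^{3d-1})$ to it. Hence $\cF\ne0$.

Let $\cV$ be the twist of $\cF$ in which Frobenius is multiplied by $(-1)^dq^{-d/2}$. It is pure of weight $0$, and its traces on $U(K_r)$ lie in $2^{-nr/2}\Z$. Let $t$ be its trace function on $U(K)$, and put $t=0$ elsewhere. On $U(K)$ we have $t=2^{-n/2}W^\circ+O(q^{-1/2})$. By Parseval's identity $W-W^\circ$ has mean square $q^d-N$. Together with (\ref{eqbad}), these facts prove (\ref{eqapprox}).

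If $F$ is a polynomial map then $\iota$ is a closed immersion, so $\iota_!\Ql[d]$ is pure and irreducible. In that case $\cW=\cF$, and $W=2^{n/2}t$ on $U(K)$.

\medskip
\noindent\emph{Step 3. The moments are integers.}
Let $V$ be a stalk of $\cV$, and let $G\subseteq A\subseteq GL(V)$ be the geometric and arithmetic monodromy groups. The group $G$ is irreducible and normal in $A$, and its identity component $G^0$ is semisimple \cite[1.3.9]{De}. Since $\cV$ is pure of weight $0$ with real traces, $V$ is self-dual as an $A$-module. So the centralizer of $G$ in $A$ lies in $\{\pm1\}$.

It follows that $A^0=G^0$. Indeed $A^0=G^0Z$, where $Z$ is the connected centralizer of $G^0$ in $A$. The commutators of $Z$ with $G$ lie in the centralizer of $G^0$ in $G$, which is finite. As $Z$ is connected they are trivial, and so $Z=1$.

Let $\Phi$ be the coset of $G$ containing the Frobenius elements of points of $U(K)$. For a connected component $C$ of $\Phi$ and any $\gamma\in C$, put
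$$m_j(C)=\tr\big(\gamma\mid(V^{\otimes j})^{G^0}\big).$$
Let $M_j$ be the mean of $m_j(C)$ over the components of $\Phi$. Then $M_j=\tr(\gamma\mid(V^{\otimes j})^G)$. All these numbers are sums of roots of unity, because $A/G^0$ is finite. If $A_c$ is a maximal compact subgroup of $A$, then $C\cap A_c$ is connected, the trace is real on it, and
\begin{equation}\label{eqint}
m_j(C)=\int_{C\cap A_c}\tr(g\mid V)^j\,dg
\end{equation}
for the invariant probability measure.

We claim that $m_j(C)\in\Z$ for even $j$. The indicator function of the conjugacy class of $C$ in $A/G^0$ is a linear combination of characters of representations $\rho$ of this finite group. Apply (\ref{eqdel}) to the sheaves $\rho$ and $\cV^{\otimes j}\otimes\rho$, and let $r\to\infty$ with $r\equiv1$ modulo $|A/G|$. We find that $m_j(C)$ is the limit of the mean of $\tr(\Fr_u\mid\cV)^j$ over those $u\in U(K_r)$ whose Frobenius is conjugate into $C$. For even $j$ these means are rational numbers that do not depend on the identification of $\Ql$ with $\mathbb{C}$, and (\ref{eqdel}) holds for every identification. So the algebraic integer $m_j(C)$ equals all of its conjugates, which proves the claim. Hence $M_j$ is rational, and therefore an integer, for even $j$.

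Now apply (\ref{eqdel}) with $r=1$ to the corresponding twist of $\cW^{\otimes j}$. Its coinvariants map onto those of $\cV^{\otimes j}$, with a kernel of weights at most $-1$. This gives
\begin{equation}\label{eqmom}
q^{-2d}\sum_{a,b}t(a,b)^j=M_j+O(q^{-1/2}).
\end{equation}
As $V$ is self-dual and irreducible under $G$, we have $M_2=1$. By (\ref{eqfour}) and (\ref{eqmom}), the integer $M_4$ is at most $2+O(q^{-1/2})$. Thus for large $q$
\begin{equation}\label{eqM}
M_2=1,\qquad M_4\le2 .
\end{equation}

\noindent\emph{Step 4. The case of finite $G$.}
Here $A$ is finite, so the traces of $\cV$ are algebraic integers. An algebraic integer in $2^{-nr/2}\Z$ lies in $\Z$ if $nr$ is even and in $\sqrt2\,\Z$ if $nr$ is odd. This gives (I) for even $n$.

Let $n$ be odd. By Chebotarev's theorem each element of $\Phi$ is the Frobenius of a point over some $K_r$ with $r$ odd. Its trace $x$ therefore lies in $\sqrt2\,\Z$, and $x^4\geq2x^2$. By (\ref{eqM}) equality always holds, so $x\in\{0,\pm\sqrt2\}$. This gives (I) for odd $n$.

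Suppose also that $F$ is a polynomial map. The Fourier transform of $\iota_!\Ql[d]$ is then irreducible, so the intermediate extension of $\cV$ has trace $\pm2^{-n/2}W(a,b)$ at \emph{every} pair $(a,b)$. By \cite{dJ} there is a smooth variety $X$ with a projective, generically finite map $\pi$ onto $\A^{2d}$ that trivializes $\cV$. By the decomposition theorem \cite[5.3, 5.4.10]{BBD}, the intermediate extension of $\cV$ is, up to a shift, a direct summand of $R\pi_*\Ql$. The Frobenius eigenvalues on the cohomology of the fibres of $\pi$ are algebraic integers \cite[3.3.3]{De}. Hence $2^{-n/2}W(a,b)$ is an algebraic integer, that is, $2^{\lceil n/2\rceil}$ divides $W(a,b)$. For odd $n$ it follows from \cite{CCD} that $F$ is AB.

\medskip
\noindent\emph{Step 5. The case of infinite $G$.}
Now $V^{G^0}$ is a proper $G$-submodule of $V$, so it is zero, and $m_1(C)=0$ for every component $C$ of $\Phi$. A continuous real function with mean zero on a connected space has a zero. So if $m_2(C)>0$, the square of the trace is not constant on $C\cap A_c$, and (\ref{eqint}) gives $m_4(C)>m_2(C)^2$. These are integers, and therefore
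$$m_4(C)\geq m_2(C)^2+1\geq2m_2(C).$$
Thus $m_4(C)\geq2m_2(C)$ for every $C$, with equality only if $m_2(C)\in\{0,1\}$. Comparing with (\ref{eqM}), we find that
$$m_2(C)=1\quad\mbox{and}\quad m_4(C)=2\quad\mbox{for every component $C$ of $\Phi$.}$$

These two moments determine all the others. Choose $\gamma\in C$ acting on $G^0$ by a diagram automorphism $\tau$, that is, preserving a pinning. A power of $\gamma$ is central in $G^0$, so $\gamma$ has finite order and we may assume that $\gamma\in A_c$. Write $V=\bigoplus V_\lambda\otimes S_\lambda$, where $V_\lambda$ is the irreducible $G^0$-module of highest weight $\lambda$ and $S_\lambda$ is its multiplicity space. If $\tau$ fixes $\lambda$, let $\tau_\lambda$ be the operator on $V_\lambda$ that induces $\tau$ and fixes the highest weight vector, and put $\theta_\lambda(g)=\tr(g\tau_\lambda)$. Then
$$\tr(g\gamma\mid V)=\sum_{\tau\lambda=\lambda}c_\lambda\theta_\lambda(g)\qquad(g\in G^0),$$
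where $c_\lambda$ is the trace of an operator of finite order on $S_\lambda$. By Schur's relations the $\theta_\lambda$ are orthonormal on $G^0\cap A_c$, so $\sum|c_\lambda|^2=1$. The $c_\lambda$ are cyclotomic integers, so the same equation holds for their conjugates. The mean of $|c|^2$ over the conjugates of a nonzero algebraic integer $c$ is at least $1$. Hence exactly one $c_\lambda$ is nonzero, and from now on $\lambda\neq0$ denotes this weight.

We now use Jantzen's twisted character formula \cite{Ja,KLP}. It provides a semisimple group $G_\tau$ whose fundamental weights are the sums over the $\tau$-orbits of fundamental weights of $G^0$, and whose simple factors correspond to the $\tau$-orbits of simple factors of $G^0$. It says that on a maximal torus $\theta_\mu$ is the formal character of the irreducible $G_\tau$-module $E_\mu$ of highest weight $\mu$. The twisted conjugates of the torus are dense, so the $\theta_\mu$ multiply like the characters of $G_\tau$. Therefore
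$$m_j(C)=c_\lambda^{\,j}\dim\big(E_\lambda^{\otimes j}\big)^{G_\tau}.$$
From $m_2(C)=1$ we see that $E_\lambda$ is self-dual and $c_\lambda=\pm1$. From $m_4(C)=2$ we see that $E_\lambda\otimes E_\lambda$ has just two constituents, one of them trivial. They are the symmetric and exterior squares, so $\dim E_\lambda=2$.

Thus the $m_j(C)$ are the moments of the trace on $SU(2)$, which are the moments of the semicircle law. By (\ref{eqint}) the trace on $C\cap A_c$ has this law, and so by continuity it is at most $2$ in absolute value. The semisimple part of each Frobenius element is conjugate into $A_c$, so $|t|\le2$. With (\ref{eqmom}) this proves (II). \qed

\medskip
We record one consequence of Step 5. Since $\dim E_\lambda=2$, the weight $\lambda$ is the fundamental weight of a factor of $G_\tau$ of rank one. Such a factor comes from a $\tau$-orbit of simple factors of $G^0$ on whose nodes $\tau$ is transitive, so these have type $A_1$ or $A_2$. All constituents of $V$ under $G^0$ are conjugate to $V_\lambda$. This proves the following.

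\begin{lemma}\label{lemshape}
Suppose that $G$ is infinite and that {\rm(\ref{eqM})} holds. Then each isotypic component of $V$ under $G^0$ has the form $E^{\otimes s}\otimes S$ with $s\geq1$. The Lie algebra of $G^0$ acts trivially on $S$ and acts on $E^{\otimes s}$ as $\mathfrak{s}^{\oplus s}$, where either $\mathfrak{s}=\mathfrak{sl}_2$ and $E$ is its standard module, or $\mathfrak{s}=\mathfrak{sl}_3$ and $E$ is its adjoint module.
\end{lemma}

\section{The Case $d=1$}

In one variable the two cases of Theorem \ref{thmain} can be told apart, and the degree may grow exponentially with $n=m$. An \emph{additive} polynomial is one whose exponents are all powers of $2$.

\begin{theorem}\label{thone}
There is an absolute constant $c>0$ with the following property. Let $f\in K(X)$ have degree at most $c\,q^{3/13}$, and let $F$ be an APN function on $K$ that agrees with $f$ away from the poles of $f$.
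\begin{itemize}
\item[\rm(a)] If $f$ is a polynomial, then every Walsh coefficient of $F$ is divisible by $2^{\lceil n/2\rceil}$, and $F$ is AB if $n$ is odd.
\item[\rm(b)] If $f$ is not a polynomial, then $n$ is odd, $F$ is EA equivalent to $x^{q-2}$, and
$$f=L_1\!\left(\frac1{L_2(X)+\alpha}\right)+L_3(X)+\beta ,$$
where $\alpha,\beta\in K$, the $L_i\in K[X]$ are additive, and $L_1,L_2$ permute $K$.
\end{itemize}
\end{theorem}

We need some facts about the Fourier transform $\cG\mapsto\widehat\cG$ on the affine line over an algebraically closed field of characteristic $2$; see \cite{La} and \cite[Chapter 7]{ESDE}. Here $\cG$ is a middle extension sheaf with no constituent of the form $\cL(\theta X)$.
\begin{itemize}
\item[(F1)] The transform is an involution on such sheaves. It preserves irreducibility and self-duality, and exchanges translation by $\theta$ with tensoring by $\cL(\theta X)$. The rank of $\widehat\cG$ is $-\chi_c(\A^1,\cG\otimes\cL(xX))$ for general $x$.
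\item[(F2)] If $\cG$ is lisse on $\A^1$, the rank of $\widehat\cG$ is the sum of $\sigma-1$ over the slopes $\sigma>1$ of $\cG$ at $\infty$. Consequently a semisimple lisse sheaf on $\A^1$ with all slopes at most $1$ is a sum of sheaves $\cL(\theta X)$. If $\cG$ is lisse with all slopes equal to $\sigma>1$, then $\widehat\cG$ is lisse with all slopes $\sigma/(\sigma-1)$.
\item[(F3)] The inertia representation of $\widehat\cG$ at $0$, modulo its invariants, is the image of the part of slope less than $1$ of $\cG$ at $\infty$ under an equivalence of categories that preserves the trivial representation.
\end{itemize}
We use (F3) as follows. Suppose that inertia at $\infty$ acts on $\cG$ through a finite group, with invariants of dimension $k$. Then the quotient in (F3) is semisimple and contains the trivial representation $k$ times. So the logarithm $\nu$ of the unipotent part of the monodromy of $\widehat\cG$ at $0$ has rank $k$ and satisfies $\nu^2=0$.

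\medskip
\noindent Proof:

We keep the notation of Section 2, with $f$ written in lowest terms and $D=\deg f$. The graph of $f$ is closed in $\A^2$, so $\cW=\cF$.

\medskip
\noindent\emph{Step 1. The generic component.}
Let a function $h$ on a curve have a pole at a point with local parameter $z$. Define its \emph{odd order} there to be the largest odd $j$ such that some $z^{-2^ij}$ occurs in its expansion. In an Artin--Schreier sheaf a term $\gamma z^{-2j}$ may be replaced by $\gamma^{1/2}z^{-j}$. So the odd order is the Swan conductor of $\cL(ah)$ at this point for all but finitely many constants $a$, and for transcendental $a$.

Let $f$ have $k$ finite poles over $\overline K$, with odd orders $j_1,\dots,j_k$. Let $g$ be its odd order at $\infty$, with $g=1$ if it has no pole there. Take $a$ transcendental over $K$. Over the algebraic closure of $K(a)$, the restriction of $\cW$ to the line with coordinate $b$ extends to the Fourier transform $\cW_a$ of $\cL(af)$. By (F1) and the Grothendieck--Ogg--Shafarevich formula, $\cW_a$ is irreducible of rank
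\begin{equation}\label{eqrank}
\dim V=(j_1+1)+\dots+(j_k+1)+g-1 .
\end{equation}
This is positive, since an APN function on $K$ is not affine.

The monodromy group $G_a$ of $\cW_a$ is that of a geometric generic fibre, so it is normal in $G$. We have $G_a^0=G^0$. Indeed, the product of the simple factors of $G^0$ not contained in $G_a$ is connected, normal in $G$, and meets $G_a$ in a finite group. So it centralizes the irreducible group $G_a$, and is trivial.

\medskip
\noindent\emph{Step 2. The fourth moment.}
The numerator of $f(x)+f(y)+f(z)+f(x+y+z)$ is a nonzero polynomial of degree at most $4D$. Call a plane \emph{trivial} if on it two of the four arguments coincide or one of them is a pole. Suppose that the numerator has an absolutely irreducible factor over $K$ that does not define a trivial plane. By \cite{CM} this factor has
$$q^2+O(D^2q^{3/2}+D^{13/3}q)$$
zeros in $K^3$, of which only $O(D^2q)$ lie on trivial planes, with absolute implied constants. For small enough $c$ this contradicts the APN property.

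So there is no such factor over $K$, nor over $K_r$ when $r\equiv1$ modulo a suitable integer. Over these fields the graph of $f$ has $(3+o(1))q^{2r}$ ordered quadruples with sum zero, as $r\to\infty$. Computing as in (\ref{eqfour}) and applying (\ref{eqdel}) with $r\equiv1$ modulo $|A/G|$, we obtain $M_4\le2$. Thus (\ref{eqM}) holds. The divisibility argument for finite $G$ and Lemma \ref{lemshape} made no other use of the size of $q$, so both are available.

\medskip
\noindent\emph{Step 3. The isotypic components.}
Suppose that $G$ is infinite. Let $V$ have $e$ isotypic components under $G^0$, each of dimension $h\geq2$. They are permuted transitively by $G_a$. Hence $\cW_a=\pi_*\cH$, where $\pi:Z\to\A^1$ is a finite separable map of degree $e$ from a smooth connected curve and $\cH$ is a middle extension of rank $h$. We show that $Z=\A^1$ and that $\pi$ is additive.

Let the completion of $Z$ have genus $\gamma$. For each point $P$ above $\infty$, let $\sigma_P\geq1$ be the odd order of $\pi$ at $P$. For general $x$, all slopes of $\cH\otimes\cL(x\pi)$ at $P$ are at least $\sigma_P$. Indeed, if one inertia constituent of $\cH$ gives a smaller slope for both $x$ and $x'$, then $\cL((x+x')\pi)$ has conductor less than $\sigma_P$, which allows only finitely many $x+x'$. The local terms at finite points can only lower the Euler characteristic, so (F1) gives
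\begin{equation}\label{eqchi}
-1=\chi_c\big(Z,\cH\otimes\cL(x\pi)\big)\le h\Big(2-2\gamma-\sum_P(1+\sigma_P)\Big).
\end{equation}
As $h\geq2$, the integer in brackets is not negative. So $\gamma=0$, there is just one point $P$, and $\sigma_P=1$. Hence $Z=\A^1$, and after a translation $\pi$ is a separable additive polynomial.

There are $e$ constants $\theta$ for which $\cL(\theta\pi)$ is trivial, namely the roots of the adjoint of $\pi$. For these the projection formula gives $\cW_a\otimes\cL(\theta X)\cong\cW_a$. By (F1),
\begin{equation}\label{eqtrans}
\cL(af)\mbox{ is invariant under $e$ distinct translations.}
\end{equation}

\noindent\emph{Step 4. Polynomials.}
Let $f$ be a polynomial, so that $g\geq3$. To prove (a), it suffices by Step 4 of Section 2 to show that $G$ is finite. Suppose that it is not, and take $\pi$ and $\cH$ as above.

By (F2), $\cW_a$ is lisse of rank $g-1$ with all slopes $g/(g-1)$. By the Hasse--Arf theorem, inertia at $\infty$ acts irreducibly on it. So $\cH$ is lisse and irreducible under inertia, and has a single slope. The equality in (\ref{eqchi}) reads $\Sw_\infty(\cH\otimes\cL(x\pi))=h+1$, so this slope is $1+1/h$.

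Let $\Gamma$ be the monodromy group of $\cH$, which is reductive. Every representation of $\Gamma$ gives a lisse sheaf on $\A^1$ with slopes at most $1+1/h$. By Hasse--Arf, a slope in the interval $(1,1+1/h]$ has multiplicity at least $h$. So (F2) shows that \emph{in a representation of dimension less than $h$, the image of $\Gamma$ is a finite $2$-group.}

By Lemma \ref{lemshape} and Step 1, $\Gamma$ has Lie algebra $\mathfrak{s}^{\oplus s}$, and $h=(\dim E)^s\dim S$. Since $s<h$, each orbit of $\Gamma$ on the $s$ simple factors has size a power of $2$. Take an orbit, of size $s'$. The adjoint action of $\Gamma$ on the sum of its members has infinite image, so
$$(\dim E)^{s'}\le h\le s'\dim\mathfrak{s}.$$
This forces $\dim S=1$ and leaves three possibilities for the module $E^{\otimes s}$: the standard module of $\mathfrak{sl}_2$, the tensor product of two such modules, or the adjoint module of $\mathfrak{sl}_3$.

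Now $V$ is the first cohomology of the curve $y^2+y=af(x)+bx$, so it carries a nondegenerate alternating form preserved by $G$. As $E^{\otimes s}$ is self-dual, the form is nondegenerate on each isotypic component. This excludes the last two modules, which are irreducible and orthogonal.

So $\cH$ is self-dual of rank $2$ and slope $3/2$. By (F1) and (F2), $\widehat\cH$ is lisse and self-dual of rank one with Swan conductor $3$. It is therefore $\cL(p)$ for a cubic polynomial $p$. Then $\cH$ is the cohomology of the family of elliptic curves $y^2+y=p(x)+bx$. These all have $j$-invariant $0$, so $\Gamma$ is finite. This contradiction proves (a).

\medskip
\noindent\emph{Step 5. Functions with poles.}
Let $k\geq1$. We first split off $L_2$. Let $T$ be the group of $\theta\in\overline K$ for which $f(X+\theta)+f(X)$ is constant. It permutes the finite poles, so $|T|\le D$. Put $L_2=\prod_{\theta\in T}(X+\theta)\in K[X]$. Since $F$ is APN we have $T\cap K=\{0\}$, and $L_2$ permutes $K$.

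The map $\theta\mapsto f(X+\theta)+f(X)$ is additive on $T$ and commutes with the Galois group. So it agrees on $T$ with an additive $L\in K[X]$ of degree less than $|T|$. Then $f+L$ is $T$-invariant, and $f=f_1(L_2(X))+L(X)$ with $f_1\in K(X)$ of degree at most $D$. Replacing $f$ by $f_1$ and $F$ by an EA equivalent function, we may assume that $T=\{0\}$.

Next we find a nilpotent element of the Lie algebra $\mathfrak g$ of $G$. Fix a general nonzero $b\in\overline K$, and restrict $\cW$ to the line with coordinate $a$. The restriction is the Fourier transform of $\cG=f_*\cL(bX)$. This sheaf has no constituent $\cL(\theta X)$: only finitely many $\theta$ make $\cL(\theta f)$ unramified at the finite poles, and each of them rules out at most one $b$. At $\infty$, the representation $\cG$ is the sum, over the poles of $f$, of the representations induced from $\cL(bX)$. The latter is unramified at the $k$ finite poles and ramified at $\infty$. So inertia acts on $\cG$ through a finite group, with invariants of dimension $k$. By (F3), $\mathfrak g$ contains an element $\nu$ of rank $k$ with $\nu^2=0$. In particular $G$ is infinite.

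A translation that preserves $\cL(af)$ permutes the finite poles, so it is translation by some $\theta\in\overline K$. Then $\cL(a(f(X+\theta)+f(X)))$ is trivial, with $a$ transcendental. Hence $f(X+\theta)+f(X)$ has no poles, and $\theta\in T$. By (\ref{eqtrans}) we have $e=1$.

Lemma \ref{lemshape} now gives $V=E^{\otimes s}\otimes S$ and $\mathfrak g=\mathfrak s^{\oplus s}$. A nonzero nilpotent element of $\mathfrak{sl}_3$ has nonzero square on the adjoint module. A nilpotent element of $\mathfrak s^{\oplus s}$ with two nonzero components has nonzero square on $E^{\otimes s}$. The existence of $\nu$ therefore forces $\mathfrak s=\mathfrak{sl}_2$, and \emph{every nonzero element of $\mathfrak g$ with square zero has rank $\frac12\dim V$.} Thus $\dim V=2k$. By (\ref{eqrank}), $g=1$ and every $j_i=1$.

Since $g=1$, there is a $b_0$ such that $\cL(af+b_0X)$ is unramified at $\infty$. Applying (F3) to this sheaf, we find an element of $\mathfrak g$ with rank $1$ and square zero. Hence $\dim V=2$ and $k=1$. The unique finite pole $\alpha$ lies in $K$, and the equations $j_1=g=1$ say that
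$$f=L_1\!\left(\frac1{X+\alpha}\right)+L_3(X)+\beta$$
with $L_1$ and $L_3$ additive.

Up to EA equivalence we may now assume that $F(x)=L_1(1/x)$ for $x\neq0$. We may also assume that $q\geq8$, by taking $c$ small. If four distinct nonzero elements sum to zero, then their inverses do not. By scaling them, the sum of the inverses can be made any element of $K^*$. So $L_1$ has no root in $K^*$ and permutes $K$.

We may therefore take $F(x)=1/x$ for $x\neq0$. For distinct $u,w\in K^*$, the sum of $F$ over $\{0,u,w,u+w\}$ is
$$F(0)+\frac{u^2+uw+w^2}{uw(u+w)} .$$
By scaling, the fraction takes every nonzero value, and it takes the value $0$ exactly when $n$ is even. As $F$ is APN, we conclude that $F(0)=0$ and that $n$ is odd. This proves (b). \qed

\medskip
A fixed rational function satisfies the degree bound of Theorem \ref{thone} over all large extensions of its field of definition. So, up to equivalence, the inverse is the only exceptional APN rational function that is not a polynomial. Every exceptional APN polynomial, including any counterexample to the conjecture of \cite{AMR}, is AB on all sufficiently large fields of odd degree on which it is APN.

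\end{document}
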